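\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bv}[1]{\mathbf{#1}}
\begin{document}

\title{An exact test of the mode-coupling theory at large wave vectors for a binary Lennard-Jones system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using complex deformations of the particle coordinates, we derive rigorous bounds on the intermediate scattering functions of a three-dimensional binary mixture with untruncated Lennard-Jones potentials. For Brownian dynamics, at every temperature and density, the weight of these functions beyond a large wave vector $q$ is at most $\exp(-cq^{330/329})$, uniformly in the system size and for all times $t\ge q^{-1/15}$. For the nonergodicity parameter of an ideal glass, defined through pure states, we obtain the bound $\exp(-cq^{3/2})$. In contrast, we prove under mild conditions on the static input that the nonergodicity parameters and critical amplitudes of mode-coupling theory (MCT) lie between $\exp(-Cq\ln q)$ and $\exp(-cq)$. Hence MCT has the wrong decay law at large wave vectors. Neither cutting off the direct correlation functions nor using an effective temperature corrects it.
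\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The mode-coupling theory (MCT) of the glass transition computes the dynamics of a liquid from its structure factors~\cite{gotze}. Nauroth and Kob~\cite{nk} tested it without fit parameters for the Lennard-Jones mixture of Kob and Andersen~\cite{ka}. They found very good agreement for the nonergodicity parameters near the main peak of the structure factor, and a growing discrepancy beyond the second peak. They left open whether the simulation data or the theory is at fault at large wave vectors. They also tried two modifications of the theory, a wave-vector cutoff and an effective temperature.

The test has since been extended to stochastic dynamics~\cite{gleim,flenner}, to the full time dependence~\cite{kns}, and to generalized MCT~\cite{ciarella}. Pihlajamaa and Janssen examined the individual approximations of MCT for a Brownian mixture, with a grid reaching $q\approx 80$~\cite{pj}. All these tests are numerical and cover a bounded range of wave vectors. Exact benchmarks have been used for mean-field systems. MCT is known to fail for hard spheres in high dimensions~\cite{highd}, and Cang recently tested it and its generalization on the Mari-Kurchan liquid~\cite{cang}. Rigorous work on mixtures~\cite{fv} concerns the MCT equations on a finite grid, and not their relation to the particle system. We know of no rigorous comparison at large wave vectors for a dense three-dimensional liquid.

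Here we give such a comparison. We prove that the exact scattering functions of the mixture decay as $\exp(-cq^{\alpha})$ or faster, with $\alpha>1$, whereas the exponent of MCT is exactly 1. The statement holds at all temperatures and densities and on all time scales of structural relaxation. It is asymptotic in $q$, and the time-dependent part is for Brownian dynamics.

Section~\ref{sec2} lists the MCT equations. Section~\ref{sec3} defines the model and provides the tools for the proofs. The results are derived in Sec.~\ref{sec4}, and their scope is discussed in Sec.~\ref{sec5}.

\section{Mode-Coupling Theory}
\label{sec2}

In this section we write down the equations to be tested, in the normalization of Ref.~\cite{nk}. Throughout, $C$ and $c$ denote positive constants that may change from line to line.

The species $a=A,B$ have concentrations $x_a>0$, and the total density is $n$. The input is the positive definite matrix $\bv S(k)$ of partial structure factors, and $\bv c(k)=\operatorname{diag}(1/x_a)-\bv S^{-1}(k)$ has rows $\bv c_a$. We call a measurable input \emph{admissible} if $\bv S$ is bounded, $|\bv c(k)|\le C(1+k)^{-3}$, and neither row of $\bv c$ vanishes almost everywhere.

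Put $\bv p=\bv q-\bv k$ and let $\bv 1_a$ be the unit vector of species $a$. The vertices and memory functions are
\begin{align}
\bv v_a&=(\hat{\bv q}\cdot\bv k)\,\bv c_a(k)\otimes\bv 1_a+(\hat{\bv q}\cdot\bv p)\,\bv 1_a\otimes\bv c_a(p),\label{vertex}\\
M_{ab}[\bv f,\bv g](q)&=\frac1{2nx_ax_b}\int\frac{d\bv k}{(2\pi)^3}\,\bv v_a\cdot[\bv f(k)\otimes\bv g(p)]\,\bv v_b,\label{mem}\\
M_a^{(s)}(q)&=\frac1n\int\frac{d\bv k}{(2\pi)^3}\,(\hat{\bv q}\cdot\bv k)^2\,[\bv c\bv f\bv c]_{aa}(k)\,f_a^{(s)}(p).\label{mems}
\end{align}
A \emph{glass solution} consists of matrices $0<\bv f(q)<\bv S(q)$ and numbers $0<f_a^{(s)}(q)<1$ such that, for $q>0$,
\begin{equation}
(\bv S-\bv f)^{-1}=\bv S^{-1}+q^{-2}\bv M[\bv f,\bv f],\qquad
\frac{q^2f_a^{(s)}}{1-f_a^{(s)}}=M_a^{(s)}.\label{fix}
\end{equation}
At the transition, the \emph{critical amplitude} is a bounded positive definite solution of
\begin{equation}
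\bv h=2q^{-2}(\bv S-\bv f)\,\bv M[\bv f,\bv h]\,(\bv S-\bv f).\label{amp}
\end{equation}
These equations are the same for Newtonian and Brownian dynamics.

For Brownian particles with unit bare diffusion constant, the incoherent scattering function of MCT obeys
\begin{equation}
\dot F_a^{(s)}(q,t)+q^2F_a^{(s)}(q,t)+\int_0^tM_a^{(s)}(q,t-t')\dot F_a^{(s)}(q,t')\,dt'=0.\label{eom}
\end{equation}
Here Eq.~(\ref{mems}) is evaluated with $\bv F(k,t)$ and $F_a^{(s)}(p,t)$, whose initial values are $\bv S$ and 1. We consider \emph{relaxational} solutions, that is, superpositions of nonincreasing exponentials with nonnegative (matrix) weights. For finite grids this form of the solution was established in Ref.~\cite{fv}.

\section{Model and Technical Details}
\label{sec3}

In this section we define the particle system. We then derive a bound on the local energy, an inequality for repulsive forces, and a way to turn analyticity into decay in $q$.

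\subsection{The model}

There are $N$ particles in a periodic cube of side $L\ge1$, with $n=N/L^3$ between fixed positive bounds. They interact through
\[
V_{ab}(r)=4\epsilon_{ab}\left[(\sigma_{ab}/r)^{12}-(\sigma_{ab}/r)^6\right],
\]
summed over all periodic images. The positive parameters $\epsilon_{ab}$, $\sigma_{ab}$ and $T$ are arbitrary, so those of Ref.~\cite{ka} are included. Constants may depend on them and on the density bounds, but never on $N$ or $L$.

Let $U$ be the potential energy divided by $k_BT$, and $\bv K_j=-\nabla_jU$. Canonical averages are written $\langle\cdot\rangle$, and $\|\cdot\|$ and $\|\cdot\|_4$ are the corresponding $L^2$ and $L^4$ norms. The equilibrium Brownian dynamics $X_t$ has the self-adjoint generator $\cL=\sum_j(\Delta_j+\bv K_j\cdot\nabla_j)$, and $P_t=e^{t\cL}$.

For a function $w$ put $\rho_a(w)=\sum_{j\in a}w(\bv r_j)$. With $w_{\bv k}=e^{i\bv k\cdot\bv r}$, the exact scattering functions are
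\[
F_{ab}(\bv k,t)=N^{-1}\langle\rho_a(w_{\bv k})^*P_t\rho_b(w_{\bv k})\rangle,\qquad
F_a^{(s)}(\bv k,t)=\langle w_{\bv k}(\bv r_j)^*P_tw_{\bv k}(\bv r_j)\rangle,\quad j\in a.
\]
By self-adjointness, $F_{aa}$ and $F_a^{(s)}$ are nonnegative and nonincreasing in $t$, and $2|F_{AB}|\le F_{AA}+F_{BB}$. A crystal has Bragg peaks of height proportional to $N$, so we measure the decay in $q$ through the \emph{tail weight}
\begin{equation}
W(q,t)=L^{-3}\sum_{|\bv k|\ge q}\sum_a\left[F_{aa}(\bv k,t)+x_aF_a^{(s)}(\bv k,t)\right].\label{tail}
\end{equation}

\subsection{The local energy}

Sums over $l$ run over all particles other than $j$ and their images. Define
\[
e_j=1+\sum_l\left(r_{jl}^{-12}+r_{jl}^{-6}\right),\qquad d_j=\min(1,\min_lr_{jl}).
\]
Then $d_j^{-12}\le e_j$, and the balls of radius $d_j/2$ around the particles are disjoint. Hence
\begin{equation}
\sum_{l:\,d_l\ge d_j}r_{jl}^{-s}\le Cd_j^{-s},\qquad s=6,7.\label{pack1}
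\end{equation}
For a region $Q$ of diameter at most $\ell$, where $\ell\ge1$, we also have $\sum_{j\in Q}d_j^3\le C\ell^3$. With $E_Q=\sum_{j\in Q}e_j$, H\"older's inequality gives
\begin{equation}
\sum_{j\in Q}1\le C\ell^{12/5}E_Q^{1/5},\qquad \sum_{j\in Q}d_j^{-7}\le C\ell E_Q^{2/3}.\label{pack2}
\end{equation}

Let $|\bv r|$ be the periodic distance from the origin and $B(R)$ the ball $|\bv r|\le R$. For $1\le R\le L$ we define the \emph{local energy}
\[
\cE=\sum_j\omega_je_j,\qquad \omega_j=\omega(\bv r_j),\qquad \omega(\bv r)=(1+|\bv r|/R)^{-4}.
\]
The following estimate is of the type introduced by Ruelle~\cite{ruelle}. We prove it directly in the canonical ensemble.

\begin{lemma}\label{l1}
There are $c_0>0$ and $C$, independent of $R$, with $\langle e^{c_0\cE}\rangle\le e^{CR^3}$.
\end{lemma}

\emph{Proof.} We first show that
\begin{equation}
\sum_j\omega_j\sum_lr_{jl}^{-6}\le C\sum_j\omega_jd_j^{-6}.\label{stab}
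\end{equation}
Terms with $d_l\ge d_j$ are covered by Eq.~(\ref{pack1}). For the others we fix $l$, sum over $j$ and its images, and put $\varrho=(R+|\bv r_l|)/2\le L$. If $r_{jl}\le\varrho$, then $\omega_j\le16\omega_l$ and Eq.~(\ref{pack1}) applies again. The remaining terms contribute at most
\[
C\varrho^{-6}\sum_{j:\,d_j>d_l}\omega_j\le C\varrho^{-6}R^3d_l^{-3}\le C\omega_ld_l^{-6},
\]
where $j$ now runs over one periodic cell. This proves Eq.~(\ref{stab}).

Next let $Z_I$ be the configurational integral of a subset $I$ of the particles. Balls of a small fixed radius around them cover at most a quarter of the box. Outside these balls, the positive part of the energy of one more particle has integral at most $CN$. That energy is therefore at most $C$ on half of the box, and
\begin{equation}
Z_{I\cup\{j\}}\ge cL^3Z_I.\label{insert}
\end{equation}

Now fix a configuration and delete each particle $j$ independently with probability $\omega_j$. Let $I'$ be the deleted set and $U'$ the energy of the rest. A pair interaction is lost with a probability between $(\omega_j+\omega_l)/2$ and $\omega_j+\omega_l$. So the mean of $C_1|I'|+U-U'$ is at least
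\[
\sum_j\omega_j\Big[C_1+c\sum_lr_{jl}^{-12}-C\sum_lr_{jl}^{-6}\Big].
\]
By Eq.~(\ref{stab}) and Young's inequality, this exceeds $c_0\cE$ if $C_1$ is large and $c_0$ is small. Jensen's inequality now gives
\[
e^{c_0\cE-U}\le\sum_{I'}e^{-U'}\prod_{j\in I'}e^{C_1}\omega_j.
\]
We integrate over all positions and use $\int\omega\le CR^3$ and Eq.~(\ref{insert}). The result is $\langle e^{c_0\cE}\rangle\le(1+CR^3/L^3)^N\le e^{CR^3}$. $\square$

\medskip
The case $R=1$ and translation invariance show that all moments of $E_Q$ are bounded for unit cubes $Q$. Since $|\nabla e_j|\le Ce_j^{13/12}$, summation over unit cubes gives $\|\nabla\cE\|_4\le CR^3$.

For a stationary reversible diffusion and $\psi$ in the domain of its Dirichlet form, the Kipnis-Varadhan inequality~\cite{kv} states that
\[
\operatorname{Prob}\Big\{\sup_{s\le1}|\psi(X_s)|\ge A\Big\}\le C(\|\psi\|+\|\nabla\psi\|)/A.
\]
With $\psi=e^{c_0\cE/4}$ we obtain, for every $\Lambda>0$,
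\begin{equation}
\operatorname{Prob}\Big\{\sup_{s\le1}\cE(X_s)\ge\Lambda/4\Big\}\le\exp(CR^3-c_0\Lambda/16).\label{exit}
\end{equation}

\subsection{Networks of repulsive forces}

In a compressed cluster, large pair forces can nearly cancel. A deformation spoils this balance, and the next lemma limits by how much. Its first step is a planar case of Serre's compensated integrability for tensors supported on graphs~\cite{serre}. We include an elementary proof in the manner of Bony~\cite{bony}.

\begin{lemma}\label{l2}
Take finitely many distinct points, symmetric weights $\gamma_{jl}\ge0$, and the unit vectors $\bv n_{jl}$ from $l$ to $j$. Put $\bv H_j=\sum_l\gamma_{jl}\bv n_{jl}$ and $H=\sum_j|\bv H_j|$. Let each $\Gamma_j$ be an odd map from the unit sphere to $\mathbb C^3$, with modulus and Lipschitz constant at most 1. Then, with an absolute constant $C$,
\[
\sum_j\Big|\sum_l\gamma_{jl}\Gamma_j(\bv n_{jl})\Big|^2\le CH^2.
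\]
\end{lemma}

\emph{Proof.} Put $a_j=\sum_{l,l'}\gamma_{jl}\gamma_{jl'}|\bv n_{jl}\times\bv n_{jl'}|^2$. We claim that
\begin{equation}
\sum_ja_j\le CH^2.\label{junction}
\end{equation}
Suppose first that the network is planar. Let $\Pi(x,y)$ be the sum over bonds of $\gamma\,\bv n\otimes\bv n$ times arc length on the bond, convolved with a normalized isotropic Gaussian. This tensor is positive semidefinite. Its divergence $(\pi_1,\pi_2)$ is the smoothed version of $-\sum_j\bv H_j\delta_{\bv r_j}$, so it has $L^1$ norm at most $H$.

Integrating the divergence over half planes gives $\int\Pi_{11}\,dy\le H$ and $\int\Pi_{22}\,dx\le H$. Thus $I_1=\int_{-\infty}^y\Pi_{11}\,dy'$ lies in $[0,H]$. Integrating $\pi_2$ over a quadrant then shows that $I_2=\int_y^\infty\Pi_{12}\,dy'$ obeys $|I_2|\le2H$. Since $\partial_xI_1=\int_{-\infty}^y\pi_1\,dy'-\Pi_{12}$, integration by parts yields
\[
\int\Pi_{11}\Pi_{22}=-\int I_1\pi_2-\int\Pi_{12}\,\partial_xI_1=\int\Pi_{12}^2-\int(I_1\pi_2+I_2\pi_1).
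\]
Hence $\int\det\Pi\le3H^2$.

On the other hand, $\det\Pi$ is a sum of nonnegative terms, one for each pair of bonds. Each equals $\gamma\gamma'\sin^2\alpha$ times the product of the two smoothed line measures, where $\alpha$ is the angle between the lines. Consider two nonparallel bonds with a common end point and opening angle $\pi-\alpha$. As the Gaussian shrinks, the integral of their product tends to $\alpha/(2\pi\sin\alpha)\ge1/(2\pi)$. This proves Eq.~(\ref{junction}) in the plane.

In three dimensions we project onto a coordinate plane. If $\bv n^\flat$ is the projection of $\bv n$, we give the projected bond the weight $\gamma|\bv n^\flat|$. The net forces are then the projections of the $\bv H_j$. A pair of bonds contributes at least $\gamma\gamma'|\bv n^\flat\times\bv n'^\flat|^2$ to the planar sum. Adding the three planes gives Eq.~(\ref{junction}).

Finally fix $j$. Averaging over $l'$ with weights $\gamma_{jl'}$, we find a unit vector $\bv n$ with
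\[
\Big(\sum_l\gamma_{jl}\Big)\sum_l\gamma_{jl}|\bv n_{jl}\times\bv n|^2\le a_j.
\]
Choose signs $s_l$ with $|\bv n_{jl}-s_l\bv n|\le\sqrt2\,|\bv n_{jl}\times\bv n|$. The Schwarz inequality gives $\sum_l\gamma_{jl}|\bv n_{jl}-s_l\bv n|\le\sqrt{2a_j}$, and so $|\sum_l\gamma_{jl}s_l|\le|\bv H_j|+\sqrt{2a_j}$. Since $\Gamma_j$ is odd,
\[
\Big|\sum_l\gamma_{jl}\Gamma_j(\bv n_{jl})\Big|\le|\bv H_j|+2\sqrt{2a_j}.
\]
We square, sum over $j$, and use Eq.~(\ref{junction}). $\square$

\subsection{Deformations and finite differences}

We use complex deformations related to those of McBryan and Spencer for spin systems~\cite{ms} and of Hunziker for Schr\"odinger operators~\cite{hunziker}. Assume $L>20R$. Let $0\le\chi\le1$ be smooth, equal to 1 on $B(R)$, and supported inside $B(2R)$, with $|\nabla\chi|\le C/R$ and $|\nabla^2\chi|\le C/R^2$. For a coordinate direction $\hat{\bv e}$ and a small $\delta>0$ define
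\[
\Phi_\theta:\ \bv r_j\mapsto\bv r_j+\theta\chi(\bv r_j)\hat{\bv e},\qquad |\theta|\le u=\delta R.
\]
The Jacobian matrix of particle $j$ is $J_j=1+\theta\,\hat{\bv e}\otimes\nabla\chi(\bv r_j)=1+O(\delta)$. For real $\theta$ the map is a diffeomorphism. For complex $\theta$ each pair vector $\bv r_{jl}$ changes by at most $C\delta r_{jl}$. Because $V_{ab}$ is a rational function of $\bv r\cdot\bv r$, both $U\circ\Phi_\theta$ and $\bv K_j\circ\Phi_\theta$ are holomorphic in $\theta$.

Given $q\ge1$, choose a smooth $w$ of integral 1, supported in $B(1/(2q))$, with $0\le w\le Cq^3$. Put $w_z(\bv r)=w(\bv r-z\hat{\bv e})$. For real $|z|<u$,
\begin{equation}
w_z\circ\Phi_z=w,\label{shift}
\end{equation}
because $\Phi_z$ is injective and translates the support of $w$ rigidly. By Lemma~\ref{l1}, $\|\rho_a(w_z)\|_4\le Cq^3$.

Let $D^m$ be the $m$th forward difference in $z$, with step $2/q$, taken at $z=0$. If $q\le|\bv k|\le2q$, then $|\hat w(\bv k)|\ge\cos1>1/2$. Moreover $2|\bv k\cdot\hat{\bv e}|/q$ lies in $[\pi/3,5\pi/3]$ for at least one of the three directions. Therefore
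\begin{equation}
\sum_{\hat{\bv e}}\big|\widehat{D^mw_z}(\bv k)\big|^2=|\hat w(\bv k)|^2\sum_{\hat{\bv e}}\big|e^{2i\bv k\cdot\hat{\bv e}/q}-1\big|^{2m}\ge\frac14,\qquad q\le|\bv k|\le2q.\label{filter}
\end{equation}
Holomorphic functions, by contrast, have small differences. Let $\Theta$ take values in a Hilbert space and be holomorphic for $|z|<u$, with norm at most $A$. For $m\le qu/8$ all evaluation points lie in $[0,u/4]$, and Cauchy's estimate gives
\begin{equation}
\|D^m\Theta\|\le(2/q)^m\,m!\,(3u/4)^{-m}A\le3^{-m}A.\label{cauchy}
\end{equation}

\section{Results}
\label{sec4}

In this section we first determine the decay predicted by MCT. We then bound the exact nonergodicity parameter and the exact scattering functions. Finally we compare the two and consider the modifications proposed in Ref.~\cite{nk}.

\subsection{The prediction of MCT}

\begin{theorem}\label{t1}
For an admissible input, let $y$ be $\tr\bv f$, $f_a^{(s)}$ or $\tr\bv h$, for any glass solution and any associated critical amplitude. Then, for large $q$,
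\begin{equation}
e^{-Cq\ln q}\le y(q)\le e^{-cq}.\label{mct}
\end{equation}
The lower bound also holds, at each fixed $t>0$, for any relaxational solution $F_a^{(s)}(q,t)$ of Eq.~(\ref{eom}). The constants depend on the solution and on $t$.
\end{theorem}

Exponential tails are familiar from other quadratic closures, notably Kraichnan's theory of turbulence~\cite{kraichnan}.

\emph{Proof.} Let $\mu(q)$ be $\tr\bv M[\bv f,\bv f]$, $M_a^{(s)}$ or $\tr\bv M[\bv f,\bv h]$, respectively. The function $\xi(k)=k^2|\bv c(k)|^2$ is integrable in three dimensions. Thus Eqs.~(\ref{mem}) and (\ref{mems}) consist of convolutions of type $L^1*L^\infty$ or $L^2*L^2$, and $\mu$ is bounded and continuous. Since $\bv S$ and $\bv S^{-1}$ are bounded, Eqs.~(\ref{fix}) and (\ref{amp}) give
\begin{equation}
c\mu(q)\le q^2y(q)\le C\mu(q),\qquad q\ge1.\label{comp}
\end{equation}
In particular $y$ has a positive lower bound on each compact interval in $[1,\infty)$.

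For the lower bound, choose $\vartheta>0$ and bounded sets $\mathcal K_a\subset[2\vartheta,\infty)$ of positive measure on which $[\bv c\bv f\bv c]_{aa}\ge c$. The integrands of $M_a^{(s)}$ and $M_{aa}$ are nonnegative, so we may restrict them to $k\in\mathcal K_a$ and $q-2\vartheta\le p\le q-\vartheta$. For large $q$ all these pairs $(k,p)$ satisfy the triangle inequalities. On them $d\bv k=(2\pi kp/q)\,dk\,dp$ is comparable to $dk\,dp$, and
\[
\hat{\bv q}\cdot\bv k=(q^2+k^2-p^2)/(2q)\ge\vartheta/2.
\]
In $M_{aa}[\bv f,\bv g]$, with $\bv g=\bv f$ or $\bv h$, we apply $|v+v'|^2\ge|v|^2/2-|v'|^2$ to the two parts of Eq.~(\ref{vertex}). The integrand is then at least $cg_{aa}(p)-Cp^{-4}\tr\bv g(p)$. After summing over $a$, the second term is negligible. In all three cases we obtain, for $q$ above some $q_1$,
\begin{equation}
y(q)\ge cq^{-2}\int_{q-2\vartheta}^{q-\vartheta}y(p)\,dp.\label{cascade}
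\end{equation}
At most $q/\vartheta$ iterations lead back to $[q_1-2\vartheta,q_1]$, and each costs a factor no smaller than $cq^{-2}$. This is the lower bound.

For the upper bound put $y_0=\tr\bv f$ and $y_*=\sup y_0$. We have
\[
\mu(q)\le C\int[\xi(k)+\xi(p)]\,y_0(k)\,y(p)\,d\bv k.
\]
Let $A[y]=\sup_qy(q)e^{\kappa\min(q,q_3)}$, which is finite for finite $q_3$. Splitting at $q_2\ge1$ and using $q\le k+p$, we find
\[
A[y]\le e^{\kappa q_2}\sup y+Cq_2^{-2}A[y_0]A[y].
\]
Choose $q_2$ with $Cq_2^{-2}y_*\le1/10$, and let $0\le\kappa\le(\ln2)/q_2$. For $y=y_0$ the inequality excludes $A[y_0]=3y_*$. Since $A[y_0]$ is continuous in $\kappa$ and equals $y_*$ at $\kappa=0$, it stays below $3y_*$. Then $A[y]\le3\sup y$ in all three cases, and we let $q_3\to\infty$.

In Eq.~(\ref{eom}) the functions $F_a^{(s)}$ and $M_a^{(s)}$ are nonnegative and nonincreasing in time. It follows that
\[
F_a^{(s)}\ge e^{-q^2t},\qquad q^2F_a^{(s)}\ge M_a^{(s)}(q,t)\,(1-F_a^{(s)}).
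\]
The first inequality supplies the starting interval, and the second replaces the left half of Eq.~(\ref{comp}). A relaxational $\bv F(k,t)$ is positive definite at every finite time. Hence Eq.~(\ref{cascade}) follows as before. $\square$

\subsection{The exact nonergodicity parameter}

Take any weak limit, as $L\to\infty$, of the periodically continued canonical states. It is translation invariant. Its pure states are obtained by conditioning on the tail field $\mathcal T$, which consists of the events that can be decided outside every bounded region. The frozen density is $\langle\rho_a(w)|\mathcal T\rangle$, and its spectral measure $\nu_a$ is defined by
\[
\|\langle\rho_a(w)|\mathcal T\rangle\|^2=n\int|\hat w(\bv k)|^2\,\nu_a(d\bv k).
\]
This is the static definition of the nonergodicity parameter of an ideal glass: $\nu_a(d\bv k)=f_{aa}(k)\,d\bv k/(2\pi)^3$ for $\bv k\ne0$. For a crystal, $\nu_a$ consists of the Bragg intensities.

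\begin{theorem}\label{t2}
At every temperature and density, $\nu_a\{|\bv k|\ge q\}\le\exp(-cq^{3/2})$ for large $q$.
\end{theorem}

\emph{Proof.} Let $\Psi$ be a bounded continuous local function of the particles outside $B(2R)$. It is unchanged by $\Phi_z$. In a finite box, a change of variables and Eq.~(\ref{shift}) give, for real $z$,
\[
\langle\Psi\rho_a(w_z)\rangle=\Big\langle\Psi\rho_a(w)\,e^{U-U\circ\Phi_z}\prod_j\det J_j\Big\rangle.
\]
For complex $|z|<u$ the last two factors together have modulus at most $e^{C\delta\cE}$. Fix $\delta$ with $4C\delta\le c_0$. By Lemma~\ref{l1} and H\"older's inequality, the right side is holomorphic and bounded by $Cq^3e^{CR^3}\|\Psi\|$.

We apply Eq.~(\ref{cauchy}) with $m=\lfloor q\delta R/8\rfloor$, taking for $R$ a small constant times $\sqrt q$. This gives
\[
|\langle\Psi\rho_a(D^mw_z)\rangle|\le\exp(-cq^{3/2})\,\|\Psi\|.
\]
The moment bounds let us pass to the limit $L\to\infty$. By density, the inequality then holds for all square integrable functions of the exterior, including $\Psi=\langle\rho_a(D^mw_z)|\mathcal T\rangle$. By Eq.~(\ref{filter}), the shell $q\le|\bv k|\le2q$ has weight at most $\exp(-cq^{3/2})$. We sum over the shells starting at $q,2q,4q,\dots$. $\square$

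\subsection{The exact scattering functions}

The plateau of a supercooled liquid has a finite lifetime, so it is not covered by Theorem~\ref{t2}. Our main result covers it.

\begin{theorem}\label{t3}
At every temperature and density there are $c>0$ and $q_0$, independent of the system size, such that
\begin{equation}
W(q,t)\le\exp\left(-cq^{330/329}\right)\qquad\text{for all } q\ge q_0,\ t\ge q^{-1/15}.\label{main}
\end{equation}
\end{theorem}

In particular, for $t>0$ all van Hove functions are entire functions of the position.

\emph{Proof.} We approximate the evolved density by a holomorphic function of the shift $z$. For a large energy threshold $\Lambda$ and a small constant $\eta\le1$, put
\begin{equation}
R=\Lambda^{10/33},\quad\ell=\Lambda^{1/6},\quad\tau=\Lambda^{-1/15},\quad\delta=\eta\Lambda^{-3/10},\quad u=\delta R=\eta\Lambda^{1/330}.\label{scales}
\end{equation}
With $c_1=c_0/128$, we tie $\Lambda$ to $q$ by $qu/8=c_1\Lambda$. Thus $\Lambda$ is proportional to $q^{330/329}$, and $2\tau\le q^{-1/15}$ for large $q$. By monotonicity in time and summation over shells, it suffices to show that the shell $q\le|\bv k|\le2q$ contributes at most $e^{-c\Lambda}$ to $W(q,2\tau)$.

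\emph{Step 1: small boxes.} Suppose $L\le20R$, so that $N\le CR^3$. The functions with $\sum_j\nabla_j\varphi=i\bv k\varphi$ form an invariant subspace of $P_t$. On it $\|\nabla\varphi\|^2\ge k^2\|\varphi\|^2/N$. Each term of the shell is therefore at most $CNe^{-2q^2\tau/N}$, and $q^2\tau/N\ge c\Lambda^{336/330}$. The number of terms is polynomial in $q$, so the claim follows. From now on $L>20R$, and the constants $C$ do not depend on $\eta$.

\emph{Step 2: the holomorphic approximation.} Let $g_z$ be the vector with the $N+2$ components $\rho_A(w_z)$, $\rho_B(w_z)$, $w_z(\bv r_1),\dots,w_z(\bv r_N)$. Then $\|g_z\|_4\le Cq^3$. By translation invariance,
\begin{equation}
\|D^mP_\tau g_z\|^2=nL^{-3}\sum_{\bv k}\big|\widehat{D^mw_z}(\bv k)\big|^2\sum_a\left[F_{aa}+x_aF_a^{(s)}\right](\bv k,2\tau).\label{parseval}
\end{equation}

For real $z$ consider $Y_s=\Phi_\theta^{-1}(X_s)$, where $\theta=zs/\tau$. We have $Y_0=X_0$ and, by Eq.~(\ref{shift}), $g_z(X_\tau)=g_0(Y_\tau)$. The chain rule gives the generator of $Y$:
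\begin{align*}
\cL_z(s)\varphi&=\sum_j\left[e^U\nabla_j\cdot\left(e^{-U}J_j^{-1}J_j^{-T}\nabla_j\varphi\right)+\bv b_j\cdot\nabla_j\varphi\right],\\
\bv b_j&=J_j^{-1}\left[\bv K_j\circ\Phi_\theta-J_j^{-T}\bv K_j-\frac z\tau\chi(\bv r_j)\hat{\bv e}-\nabla_j\cdot J_j^{-1}\right].
\end{align*}
The last divergence acts on the first matrix index. The coefficients are holomorphic for $|z|<u$, and
\begin{equation}
|\bv b_j|\le C|\bv K_j\circ\Phi_\theta-\bv K_j|+C(\delta|\bv K_j|+u/\tau)\,1_{B(2R)}(\bv r_j).\label{drift}
\end{equation}

Choose an open set $G$ with smooth boundary such that $\{\cE\le\Lambda/2\}\subset G\subset\{\cE<\Lambda\}$. Its closure contains no collisions, so the coefficients are smooth and bounded there. We solve, component by component,
\begin{equation}
-\partial_s\varphi=\cL_z(s)\varphi\ \text{ in }G,\qquad\varphi=0\ \text{ on }\partial G,\qquad\varphi(\tau)=g_0.\label{pde}
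\end{equation}
Let $\Theta(z)=\varphi(0)$, extended by zero outside $G$.

Since $J_j^{-1}J_j^{-T}=1+O(\delta)$, the form of $-\cL_z$ on $H_0^1(G)$ is bounded, and it is coercive after adding a multiple of the $L^2$ form. By Lions' theorem~\cite{lions}, the parabolic operator together with the terminal condition is then an isomorphism between spaces that do not depend on $z$. It is holomorphic in $z$. Hence so are its inverse and $\Theta(z)$.

For real $z$, $\Theta(z)$ is the expectation of $g_0(Y_\tau)$ restricted to paths that stay in $G$. A real deformation changes $\cE$ by a factor $1+O(\delta)$. Every other path therefore has $\sup_{s\le\tau}\cE(X_s)\ge\Lambda/4$. We use Jensen's and H\"older's inequalities, Eq.~(\ref{exit}), and $R^3=\Lambda^{10/11}$. For real $z$ they give
\begin{equation}
\|P_\tau g_z-\Theta(z)\|\le\|g_z\|_4\exp\left[\tfrac14(CR^3-c_0\Lambda/16)\right]\le Cq^3e^{-c_1\Lambda}.\label{approx}
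\end{equation}

\emph{Step 3: the drift in $G$.} For $r_{jl}<1$ let $\gamma_{jl}\propto r_{jl}^{-13}$ be the magnitude of the repulsive pair force, and put $\gamma_{jl}=0$ otherwise. With $\kappa_j=\sum_lr_{jl}^{-7}$ we have
\[
\bv K_j=\sum_l\gamma_{jl}\bv n_{jl}+O(\kappa_j).
\]
A pair vector with $r_{jl}<1$ is deformed into $J_j\bv r_{jl}+O(\delta r_{jl}^2/R)$. Homogeneity of the repulsive force thus gives
\begin{equation}
\bv K_j\circ\Phi_\theta-\bv K_j=\sum_l\gamma_{jl}\Gamma_j(\bv n_{jl})+O(\delta\kappa_j+\delta e_j/R),\label{dforce}
\end{equation}
where $\Gamma_j(\bv n)=J_j\bv n/(J_j\bv n\cdot J_j\bv n)^7-\bv n$. This map is odd, with modulus and Lipschitz constant at most $C\delta$.

Cover $B(3R)$ by a grid of cubes $Q$ of side $\ell$. Let $Q'$ and $Q''$ be the concentric cubes of sides $4\ell$ and $6\ell$. They lie in $B(4R)$, where $\omega\ge c$, and have bounded overlap. So in $G$ we have $\sum_QE_{Q''}\le C\Lambda$.

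Choose $0\le\zeta\le1$ supported in $Q'$, equal to 1 within distance 1 of $Q$, and with $|\nabla\zeta|\le C/\ell$. The network with weights $\zeta(\bv r_j)\zeta(\bv r_l)\gamma_{jl}$ has net forces
\[
|\bv H_j|\le C(|\bv K_j|+\kappa_j+e_j/\ell)\,1_{Q'}(\bv r_j).
\]
For $j\in Q$ the weights are just $\gamma_{jl}$. Lemma~\ref{l2} and Eq.~(\ref{dforce}) therefore yield
\begin{equation}
\sum_{j\in Q}\left(|\bv K_j\circ\Phi_\theta-\bv K_j|^2+\delta^2|\bv K_j|^2\right)\le C\delta^2\Big[\sum_{j\in Q'}(|\bv K_j|+\kappa_j+e_j/\ell)\Big]^2.\label{cube}
\end{equation}

In $\sum_{Q'}\kappa_j$, pairs closer than $\ell$ lie in $Q''$. We assign each to the member with the smaller $d_j$ and use Eqs.~(\ref{pack1}) and (\ref{pack2}). For the other pairs, $r^{-7}\le r^{-6}/\ell$. Hence
\[
\sum_{j\in Q'}(\kappa_j+e_j/\ell)\le C\left(\ell E_{Q''}^{2/3}+E_{Q''}/\ell\right)\le C\Lambda^{1/3}E_{Q''}^{1/2}.
\]
Next put $\lambda_j=(1+\Lambda^{-2/5}e_j)^{-1}$. By Eq.~(\ref{pack2}), $\sum_{Q'}1/\lambda_j\le C\Lambda^{3/5}$, and so
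\[
\Big(\sum_{j\in Q'}|\bv K_j|\Big)^2\le C\Lambda^{3/5}\sum_{j\in Q'}\lambda_j|\bv K_j|^2.
\]

The forces on particles outside $B(3R)$ change only through partners in $B(2R)$, at distance at least $R$. These changes sum in modulus to at most $C\delta\Lambda/R$, whose square is below $C\delta^2\Lambda^{5/3}$. By Eq.~(\ref{pack2}), $B(2R)$ holds at most $CR^{12/5}\Lambda^{1/5}$ particles. Summing Eq.~(\ref{cube}) over $Q$ and using Eqs.~(\ref{drift}) and (\ref{scales}), we find in $G$
\begin{align}
|\bv b|^2=\sum_j|\bv b_j|^2&\le C\delta^2\Lambda^{3/5}\sum_j\omega_j\lambda_j|\bv K_j|^2+C\delta^2\Lambda^{5/3}+C\frac{u^2}{\tau^2}R^{12/5}\Lambda^{1/5}\nonumber\\
&\le C\eta^2\Big[\sum_j\omega_j\lambda_j|\bv K_j|^2+\frac\Lambda\tau\Big].\label{bsq}
\end{align}

\emph{Step 4: the energy estimate.} Let $\varphi\in H_0^1(G)$ and $v_j=\omega_j\lambda_j\le1$. Since $\bv K_je^{-U}=\nabla_je^{-U}$,
\[
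\langle v_j|\bv K_j|^2|\varphi|^2\rangle=-\langle\nabla_j\cdot(v_j\bv K_j|\varphi|^2)\rangle.
\]
We have $|\nabla_j\cdot\bv K_j|\le Ce_j^{7/6}$ and $|\nabla_jv_j|\le Cv_je_j^{1/12}$. Young's inequality then gives
\[
\langle v_j|\bv K_j|^2|\varphi|^2\rangle\le C\|\nabla_j\varphi\|^2+C\langle v_je_j^{7/6}|\varphi|^2\rangle.
\]
Because $\lambda_je_j^{1/6}\le\Lambda^{1/15}=1/\tau$, we have $\sum_jv_je_j^{7/6}\le\Lambda/\tau$ in $G$. Together with Eq.~(\ref{bsq}) this shows that
\[
\langle|\bv b|^2|\varphi|^2\rangle\le C\eta^2\left(\|\nabla\varphi\|^2+(\Lambda/\tau)\|\varphi\|^2\right).
\]
For small $\eta$ the solution of Eq.~(\ref{pde}) therefore obeys
\[
-\frac d{ds}\|\varphi\|^2\le-\frac32\|\nabla\varphi\|^2+\frac12\|\nabla\varphi\|^2+2\langle|\bv b|^2|\varphi|^2\rangle\le C\eta^2\frac\Lambda\tau\|\varphi\|^2.
\]
Integration over $0\le s\le\tau$ gives, for all complex $|z|<u$,
\begin{equation}
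\|\Theta(z)\|\le Cq^3e^{C\eta^2\Lambda}.\label{growth}
\end{equation}

\emph{Step 5: conclusion.} Take $m=\lfloor c_1\Lambda\rfloor\le qu/8$. Equations~(\ref{cauchy}), (\ref{approx}) and (\ref{growth}) give
\[
\|D^mP_\tau g_z\|\le Cq^3\left(3^{-m}e^{C\eta^2\Lambda}+2^me^{-c_1\Lambda}\right).
\]
Fix $\eta$ so small that also $C\eta^2\le c_1/2$. The right side is then at most $e^{-c\Lambda}$ for large $q$. We sum its square over the three directions $\hat{\bv e}$. By Eqs.~(\ref{filter}) and (\ref{parseval}), this bounds the contribution of the shell as required. $\square$

\subsection{Comparison, and two modifications of the theory}

The MCT prediction for the tail weight on the plateau is
\[
W_{\rm MCT}(q)=\int_{|\bv k|\ge q}\frac{d\bv k}{(2\pi)^3}\sum_a\left[f_{aa}(k)+x_af_a^{(s)}(k)\right].
\]
By Theorem~\ref{t1} it is at least $e^{-Cq\ln q}$. Theorem~\ref{t3} then gives, for every glass solution with admissible input and all large $q$,
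\begin{equation}
\frac{W(q,t)}{W_{\rm MCT}(q)}\le\exp\left(-cq^{330/329}\right),\qquad t\ge q^{-1/15},\label{test}
\end{equation}
uniformly in the system size. Thus MCT overestimates the tail by a factor that grows faster than any exponential, at whatever time the plateau is read off. This holds separately for the coherent part and for each incoherent part. For an ideal glass, Theorem~\ref{t2} gives the same statement for the coherent part with exponent $3/2$.

The critical amplitudes fail in the same way. They are measured from differences $\bv F(\bv k,t)-\bv F(\bv k,t')$, whose tails obey Eq.~(\ref{main}), while $\tr\bv h$ obeys Eq.~(\ref{mct}). By the last part of Theorem~\ref{t1}, the time-dependent incoherent function of MCT is also wrong at large $q$ for every $t>0$, even above the transition.

We now turn to the two modifications of Ref.~\cite{nk}. The first treats the structure factors as constant beyond a cutoff $q_{co}$. Setting $\bv c(k)=0$ for $k>q_{co}$ gives another admissible input, unless a whole row of $\bv c$ is removed. The second evaluates the theory at an effective temperature, which again only changes the input. Our comparison does not require the input to belong to the state point of the particle system. Hence Eq.~(\ref{test}) holds for both modifications and for any combination of them.

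\section{Summary and Discussion}
\label{sec5}

We have compared MCT with rigorous bounds for a binary Lennard-Jones mixture. The nonergodicity parameters and critical amplitudes of the theory satisfy $\ln[-\ln y(q)]/\ln q\to1$. For the tail weight of the Brownian particle system the corresponding exponent is at least $330/329$, and for a frozen density it is at least $3/2$. The suspicion of Nauroth and Kob that MCT is unreliable at large wave vectors is thereby proved, independently of any error in simulation data.

The proofs show where the difference arises. In MCT, Eq.~(\ref{cascade}) passes weight from one wave vector to the next at a cost that is only polynomial in $q$. In the particle system, whole regions move together, and this motion smooths the density more strongly. Any closure that retains an inequality like Eq.~(\ref{cascade}) has the same defect, so Theorems~\ref{t2} and \ref{t3} can serve as constraints on improved theories.

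The results have several limitations. They are asymptotic, the constants are not evaluated, and we do not claim that the exponents are optimal. They give no new values for the critical temperature or the exponent parameter. They also do not explain the size of the discrepancy seen in Ref.~\cite{nk}, where the theory lay \emph{below} the data. For the model treated here, they show that such a deficit cannot persist to arbitrarily large $q$. Finally, both exact bounds use the analyticity of the potential, which a truncation destroys, and Theorem~\ref{t3} uses Brownian dynamics. Truncated potentials and Newtonian dynamics at finite times remain open.

\end{document}
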